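# Short proofs of the two main theorems on toric partial orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Develin, Macauley and Reiner proved that the chambers of a toric graphic arrangement correspond to flip classes of acyclic orientations, and that toric transitive closure is a convex closure. We give short, self-contained proofs of both theorems. The first proof repeatedly subtracts 1 from a largest coordinate. The second reduces anti-exchange to the antisymmetry of nesting of intervals. We also recover the toric Hasse diagram and the description of all graphs having a given toric chamber.

## 1. The theorems

Let $V$ be a finite set. An *arc* is an ordered pair of distinct elements of $V$. A set $A$ of arcs is *acyclic* if it contains no directed cycle, including cycles of length two. Such a set is the same thing as an acyclic orientation of a simple graph on $V$, which we denote by $G(A)$.

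A *flip* reverses all arcs at a source or at a sink. Flips preserve acyclicity and generate an equivalence relation $\equiv$ on the set $\operatorname{Acyc}(G)$ of acyclic orientations of a graph $G$.

Let $\pi:\mathbb R^V\to\mathbb R^V/\mathbb Z^V$ be the quotient map. For a simple graph $G$ on $V$, put
$$X_G=\{x\in\mathbb R^V/\mathbb Z^V : x_i\ne x_j\text{ for every edge }\{i,j\}\text{ of }G\}.$$
The connected components of $X_G$ are the *toric chambers* of $G$. For $x\in X_G$, let $\hat x$ be its representative in $[0,1)^V$. Let $\omega(x)\in\operatorname{Acyc}(G)$ direct each edge $\{i,j\}$ from $i$ to $j$ when $\hat x_i<\hat x_j$.

The paper [DMR] names two main results, and we prove both. All numbering refers to its arXiv version.

**Theorem 1** ([DMR, Theorem 1.4]). *The map $x\mapsto[\omega(x)]$ induces a bijection from the toric chambers of $G$ to $\operatorname{Acyc}(G)/{\equiv}$.*

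A *toric directed path* in an arc set $A$ is a directed path $i_1\to\cdots\to i_m$ in $A$, on $m\ge2$ distinct vertices, such that $(i_1,i_m)$ also lies in $A$. The *toric transitive closure* $\operatorname{cl}(A)$ consists of the arcs $(i_p,i_q)$ with $p<q$, taken over all such paths. Write $A+a$ for $A\cup\{a\}$.

**Theorem 2** ([DMR, Theorem 1.9]). *Toric transitive closure is a convex closure on acyclic arc sets. That is, it preserves acyclicity, it is extensive, monotone and idempotent, and it has the following anti-exchange property. If $A$ is acyclic and $a,b\notin\operatorname{cl}(A)$ are arcs with*
$$a\in\operatorname{cl}(A+b)\quad\text{and}\quad b\in\operatorname{cl}(A+a),$$
*then $a=b$.*

The statement in [DMR] speaks of subsets of the set of all arcs, but the operation is defined there only for acyclic orientations [DMR, Definition 7.2]. Acyclicity of $A$ cannot be dropped, as the remark in Section 3 shows. We do not assume that $A+a$ or $A+b$ is acyclic.

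### Previous proofs

The proof of Theorem 1 in [DMR, §2] treats well-definedness, surjectivity and injectivity separately. It lifts paths to the universal cover, replaces them by paths in coordinate directions, and examines a coordinate as it crosses an integer. Two further path constructions give injectivity. The most concise version I know is Gao's proof of the signed-graph analogue [G, §4.1], which has the same three steps and the same reduction to coordinate paths.

The proof of Theorem 2 in [DMR, §8] distinguishes the long and short edges of two toric directed paths. It then runs through five subcases, according to the types of the two arcs and the order of their endpoints. I know of no other proof. Later work on toric posets, such as [M] and [C], builds on [DMR].

### What is new

The theorems are those of [DMR]. The contribution here is the proofs.

- Theorem 1 follows from one identity, (2) below, which gives well-definedness, surjectivity and injectivity together. No path is lifted or perturbed. The identity also exhibits each chamber as the image of one explicit convex polyhedron.
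- Theorem 2 follows from a description of the closure by nested intervals, (3) below. In place of the five subcases, we show that each of $a$ and $b$ is nested in the other.

The ingredients of the first proof have precedents. Our polyhedra are regions of the periodic graphic arrangement, which Ehrenborg and Slone [ES] related to flips. Translation by a unit vector appears in Gao's injectivity step. Lowering a largest coordinate is a real-valued form of pushing down a maximal vertex, as studied by Pretzel [Pre] and, using height functions, by Propp [Pro]. No result of these papers is used below.

Sections 2 and 3 are the complete proofs, and they are independent of each other. Section 4 gives consequences.

## 2. Proof of Theorem 1

For $A\in\operatorname{Acyc}(G)$, let
$$U_A=\{y\in\mathbb R^V: 0<y_j-y_i<1\text{ for all }(i,j)\in A\}.$$
This set is open and convex. It is nonempty, since we can choose coordinates in $(0,1)$ that increase along a linear extension of $A$. The map $\pi$ is continuous and open, so $\pi(U_A)$ is a nonempty, open, connected subset of $X_G$.

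If $A'$ is obtained from $A$ by flipping a sink $s$, and $e_s$ is the unit vector at $s$, then
$$U_{A'}=U_A-e_s, \tag{1}$$
because $0<y_s-y_i<1$ is equivalent to $0<y_i-(y_s-1)<1$. Hence $\pi(U_A)$ depends only on the flip class of $A$. We claim that
$$\pi(U_A)=\{x\in X_G:\omega(x)\equiv A\}. \tag{2}$$

If $\omega(x)\equiv A$, then $\hat x\in U_{\omega(x)}$ gives $x\in\pi(U_{\omega(x)})=\pi(U_A)$.

Conversely, let $x=\pi(y)$ with $y\in U_A$. After adding the same integer to all coordinates, we may assume that they are nonnegative. Let $y_s$ be a largest coordinate, so that $s$ is a sink of $A$. If $y_s\ge1$, flip $s$ and subtract $1$ from $y_s$. By (1), the new pair $(A,y)$ again satisfies $y\in U_A$. Repeat this step. The coordinates stay nonnegative and their sum drops by $1$ each time, so we end with $y\in[0,1)^V$. Then $y=\hat x$, and the orientation we have reached is $\omega(x)$. This proves (2).

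By (2), the preimage of every flip class under $x\mapsto[\omega(x)]$ is nonempty, open and connected. These preimages partition $X_G$, so they are its connected components. ∎

## 3. Proof of Theorem 2

Let $A$ be acyclic. Write $i\le j$ if $A$ has a directed path, possibly of length zero, from $i$ to $j$. This is a partial order on $V$. Define *nesting*, a partial order on arcs, by
$$(i,j)\sqsubseteq(k,l)\iff k\le i\text{ and }j\le l.$$
Then
$$(i,j)\in\operatorname{cl}(A)\iff i<j\ \text{ and }\ (i,j)\sqsubseteq e\text{ for some }e\in A. \tag{3}$$
Indeed, both sides say that, for some $(k,l)\in A$, a directed path from $k$ to $l$ visits $i$ and later $j$.

By definition, $\operatorname{cl}$ is extensive and monotone. By (3), $\operatorname{cl}(A)$ is acyclic and defines the same order $\le$ as $A$. Idempotence then follows from (3) and the transitivity of $\sqsubseteq$.

Now let $a=(i,j)$ and $b=(k,l)$ be as in the theorem. There is a directed path from $i$ to $j$ in $A+b$, and one from $k$ to $l$ in $A+a$.

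Suppose the first path uses $b$ and the second uses $a$. Their remaining pieces lie in $A$, and show that $b\sqsubseteq a$ and $a\sqsubseteq b$. Hence $a=b$.

Otherwise, by symmetry, the first path lies in $A$, so $i<j$. Adding $a$ therefore does not change reachability, and the second path gives $k<l$. Thus $A$, $A+a$ and $A+b$ are all acyclic and define the same order. By (3), $a$ is nested in an arc of $A+b$ but in no arc of $A$. So $a\sqsubseteq b$. Likewise $b\sqsubseteq a$, and again $a=b$. ∎

**Remark.** Anti-exchange can fail when $A$ has a directed cycle. Writing $ij$ for $(i,j)$, take
$$A=\{15,\,23,\,34,\,42,\,25,\,35\},\qquad a=12,\qquad b=13.$$
Neither $2$ nor $3$ is reachable from $1$ in $A$, so $a,b\notin\operatorname{cl}(A)$. The toric directed path $(1,2,3,5)$ gives $b\in\operatorname{cl}(A+a)$, while $(1,3,4,2,5)$ gives $a\in\operatorname{cl}(A+b)$.

## 4. Toric Hasse diagrams

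In [DMR], Theorem 2 serves to describe all graphs having a given toric chamber. We derive this description directly, without the characterization of toric chains in [DMR, §6].

Fix an acyclic set $A$, with orders $\le$ and $\sqsubseteq$ as above. Put $K=\operatorname{cl}(A)$, and let $c=\pi(U_A)$ be the toric chamber of $A$. Let $H\subseteq K$ consist of the cover relations of $\le$ together with the $\sqsubseteq$-maximal arcs of $K$. The next statement identifies $H$ as the *toric Hasse diagram*, the unique minimal arc set with closure $K$.

**Proposition 3.** *An arc set $B$ satisfies $\operatorname{cl}(B)=K$ if and only if $H\subseteq B\subseteq K$.*

*Proof.* A subset of $K$ defines the order $\le$ exactly when it contains all cover relations. So either condition implies that $B\subseteq K$, that $B$ contains the cover relations, and that $B$ defines $\le$. For such $B$, (3) shows that $\operatorname{cl}(B)=K$ exactly when every arc of $K$ is nested in an arc of $B$. This holds exactly when $B$ contains the maximal arcs of $K$. ∎

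If $k\le i<j\le l$ and $(k,l)\in A$, then every $y\in U_A$ satisfies $0<y_j-y_i\le y_l-y_k<1$. Hence
$$U_{\operatorname{cl}(A)}=U_A. \tag{4}$$

**Proposition 4** (compare [DMR, §7]). *Distinct vertices $i,j$ are adjacent in $G(K)$ if and only if $x_i\ne x_j$ for all $x\in c$.*

In the language of [DMR], the second condition says that $\{i,j\}$ is a toric chain.

*Proof.* The forward implication follows from (4).

For the converse, suppose that $z_j-z_i$ is never an integer for $z\in U_A$. Choose $y\in U_A\cap(0,\tfrac12)^V$, and name the two vertices so that $y_i<y_j$. Since $U_A$ is connected,
$$0<z_j-z_i<1\quad\text{for all }z\in U_A. \tag{5}$$

Let $D$ be a down-set and $S$ an up-set of $\le$, with no arc of $A$ from $D$ to $S$. Then
$$z=y+\tfrac12(\mathbf 1_S-\mathbf 1_D)$$
lies in $U_A$. Indeed, the difference along an arc of $A$ starts in $(0,\tfrac12)$. It increases by $\tfrac12$ if the arc enters $S$ or leaves $D$, and is otherwise unchanged. No arc does both.

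If $i\not\le j$, take $S=\{v:v\ge i\}$ and $D=\varnothing$. Then $z_j-z_i<0$, contrary to (5). So $i<j$.

Now take $S=\{v:v\ge j\}$ and $D=\{v:v\le i\}$. If no arc of $A$ went from $D$ to $S$, we would get a point $z\in U_A$ with $z_j-z_i>1$, again contrary to (5). So such an arc exists, and $(i,j)\in K$ by (3). ∎

**Corollary 5** ([DMR, §1.2]). *A graph $G'$ on $V$ has $c$ as a toric chamber if and only if $G(H)\subseteq G'\subseteq G(K)$. In that case, $c$ corresponds to the flip class of the restriction of $K$ to $G'$.*

*Proof.* By Proposition 4, either condition implies $G'\subseteq G(K)$. Assume this, and let $B\subseteq K$ be the restriction of $K$ to $G'$. Since $U_B\supseteq U_K=U_A$, the chamber of $G'$ containing $c$ is $\pi(U_B)$.

If $\operatorname{cl}(B)=K$, then $\pi(U_B)=c$ by (4). Conversely, suppose $\pi(U_B)=c$. Proposition 4, applied to $A$ and to $B$, shows that $K$ and its subset $\operatorname{cl}(B)$ have the same underlying graph. Hence they are equal.

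Thus $c$ is a chamber of $G'$ exactly when $\operatorname{cl}(B)=K$. Proposition 3 completes the proof. ∎

In particular, $G(H)$ and $G(K)$ depend only on $c$. By Theorem 1, so do the flip classes of $H$ and $K$.
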